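\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}^2}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\bH}{\partial\mathbb{H}^n}
\newcommand{\cH}{\overline{\mathbb{H}^n}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\isom}{Isom}

\title[Bounded classes from differential forms]{Bounded classes from
differential forms:\\ an elementary proof of injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete hyperbolic manifold $M$ of dimension $n\geq 2$, integration over
geodesic triangles maps bounded closed $2$-forms to $H^2_b(M)$. Dall'Ara,
Frigerio and Had\v{z}iosmanovi\'c proved that this map is injective exactly when
the limit set of $\pi_1(M)$ is the whole sphere at infinity. Their proof uses
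the theory of amenable actions and a Tauberian theorem for the Helgason--Fourier
transform.

We give a short proof of the full theorem that uses neither. The upper limit at
infinity of a bounded primitive shows that a form in the kernel has zero
integral on every ideal triangle. A Gaussian average of such triangles then
shows that the form is zero, by uniqueness for the Laplace transform in one
variable.
\end{abstract}

\maketitle

\section{Introduction}

The bounded cohomology of a space, introduced by Gromov~\cite{Gro}, is computed
from the singular cochains that are uniformly bounded on simplices. Hyperbolic
geometry is a natural source of such cochains, because geodesic triangles have
area at most $\pi$. If $M=\Hn/\Gamma$ is a complete hyperbolic manifold and
$Z\Omega^2_b(M)$ is its space of smooth, bounded, closed $2$-forms, then
integration over these triangles gives a linear map
\[
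\psi\colon Z\Omega^2_b(M)\to H^2_b(M)
\]
(definitions are recalled in Section~\ref{sec:prelim}). Its injectivity is due
to Barge and Ghys~\cite{BG} for closed surfaces, and to Battista, Francaviglia,
Moraschini, Sarti and Savini~\cite{BFMSS} for closed manifolds of any dimension.

The general case was settled by Dall'Ara, Frigerio and Had\v{z}iosmanovi\'c. One
says that $M$ is \emph{of the first kind} when the limit set of $\Gamma$ is all
of $\bH$, as happens when $M$ has finite volume, and \emph{of the second kind}
when it is not. The purpose of this paper is to give a simpler proof of their
result.

\begin{thmintro}[{\cite[Theorem 1]{DFH}}]\label{thm:main}
For a complete hyperbolic manifold $M$ of dimension $n\geq 2$, the map
$\psi\colon Z\Omega^2_b(M)\to H^2_b(M)$ is injective if and only if $M$ is of
the first kind.
\end{thmintro}

The ``only if'' part is the easy one, and we prove it by exhibiting a bounded
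primitive. For the ``if'' part we keep the division into two steps found
in~\cite{DFH}, and replace the proof of each. Write $\widetilde\omega$ for the
lift to $\Hn$ of a form $\omega$ on $M$.

\begin{thmintro}[{cf.~\cite[Theorem 4.10]{DFH}}]\label{thm:vanishing}
If $M$ is of the first kind and $\omega\in\ker\psi$, then $\widetilde\omega$ has
zero integral on every ideal triangle of $\Hn$.
\end{thmintro}

In~\cite{DFH} this is obtained by passing to the bounded cohomology of $\Gamma$,
computing the latter from the amenable action on $\bH$ by the theory of Burger
and Monod~\cite{BM}, and applying a result of Burger and
Iozzi~\cite[Proposition 3.1]{BI}. That result rests in turn on the existence of
an amenable and doubly ergodic $\Gamma$-space. The same route is taken
in~\cite{FH} for area forms in variable curvature.

We work directly with a bounded singular primitive. It defines a function of two
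points of $\Hn$, whose upper limit at infinity is an invariant, upper
semicontinuous function on $\bH\times\bH$. Such a function is nearly constant on
a dense open set, and this is enough. Double ergodicity is thus replaced by
topological transitivity, a classical property of groups of the first kind (see
e.g.~\cite{Ebe}) whose short proof we include. The idea of combining
semicontinuous envelopes with density of orbits is familiar from the
Gottschalk--Hedlund theorem on bounded cocycles~\cite[Theorem 14.11]{GH}.

The second step concerns the hyperbolic plane, with its area element $dA$.

\begin{thmintro}[{\cite[Theorem 4]{DFH}}]\label{thm:triangles}
If $f\in L^\infty(\Hp)$ and $\int_T f\,dA=0$ for all ideal triangles $T$, then
$f=0$ almost everywhere.
\end{thmintro}

The proof in~\cite{DFH} applies the Tauberian theorem of Mohanty, Ray, Sarkar
and Sitaram~\cite{MRSS}. To check its hypotheses, it evaluates the
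Helgason--Fourier transform of an ideal triangle, and a second derivative of it,
in terms of Gamma functions. Our proof consists of the identity
\eqref{eq:kernel} below and two applications of uniqueness for the Laplace
transform. It is related to the classical fact that a function which is even
with respect to a line is determined by its means over the circles centred on
that line~\cite[Chapter VI]{CH}. Trading circles for Gaussians is a standard
device in that subject (see e.g.~\cite{AQ}).

No result of~\cite{DFH}, and no theorem about bounded cohomology, is used below.
Besides basic analysis and hyperbolic geometry, we need only the two textbook
properties of limit sets stated in Subsection~\ref{sub:limit} and the
injectivity of the Fourier transform on $L^1(\R)$.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:second} deals
with manifolds of the second kind. Theorems~\ref{thm:vanishing}
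and~\ref{thm:triangles} are proved in Sections~\ref{sec:boundary}
and~\ref{sec:triangles} respectively. They are combined in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M=\Hn/\Gamma$, where $n\geq2$ and $\Gamma<\isom(\Hn)$ is discrete
and torsion-free. We do not assume that $M$ is orientable. Except in
Section~\ref{sec:triangles} we use the Klein model. Thus $\cH=\Hn\cup\bH$ is the
closed unit ball of $\R^n$, geodesics are Euclidean segments, and $o$ denotes
the centre of the ball.

\subsection{Bounded cohomology and differential forms}
A real singular cochain on $M$ is \emph{bounded} if it is bounded as a function
on singular simplices. These cochains form a complex $C^\bullet_b(M)$, with
differential $\delta$ and cohomology $H^\bullet_b(M)$.

Let $[x_0,\dots,x_k]$ denote the straight simplex with vertices $x_i\in\Hn$. It
is a smooth parametrization of their convex hull, it depends equivariantly on
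the vertices, and its faces are straight (see e.g.~\cite[Chapter 8]{Fri}). If a
singular simplex $s$ of $M$ has a lift with vertices $x_0,\dots,x_k$, we write
$\str(s)$ for the projection of $[x_0,\dots,x_k]$ to $M$.

A smooth form $\omega$ is \emph{bounded} if the supremum $\|\omega\|_\infty$ of
its absolute values on orthonormal frames is finite. For
$\omega\in Z\Omega^2_b(M)$, the $2$-cochain
\[
c_\omega(s)=\int_{\str(s)}\omega
\]
is bounded by $\pi\|\omega\|_\infty$, and is a cocycle by Stokes' Theorem. By
definition, $\psi(\omega)=[c_\omega]$.

\subsection{Limit sets}\label{sub:limit}
The \emph{limit set} $\Lambda$ of $\Gamma$ is the set of accumulation points of
$\Gamma o$ in $\bH$. We use the following standard facts (see
\cite[Chapter 12]{Rat} or \cite[Sections 8.1 and 8.2]{Thu}).
\begin{enumerate}
\item[(L1)] If $\Lambda$ has more than two points, then every $\Gamma$-orbit in
$\Lambda$ is dense in $\Lambda$.
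\item[(L2)] The action of $\Gamma$ on $\cH\setminus\Lambda$ is properly
discontinuous.
\end{enumerate}

\section{Non-injectivity for manifolds of the second kind}\label{sec:second}

\begin{prop}\label{prop:second}
If $M$ is of the second kind, then $\ker\psi\neq0$.
\end{prop}

\begin{proof}
Take $\xi\in\bH\setminus\Lambda$. By (L2) its stabilizer is finite, hence
trivial, and some neighbourhood of $\xi$ in $\cH$ has pairwise disjoint
$\Gamma$-translates. This neighbourhood contains an open half-space $U$, which
therefore embeds in $M$. Fix a closed hyperbolic ball $B\subset U$ of diameter
$1$, and a smooth $1$-form $\alpha$ on $M$ that is supported in the image of $B$
and is not closed. Then $\omega=d\alpha$ is a non-zero element of
$Z\Omega^2_b(M)$.

The complement of a half-space is convex, so a geodesic segment that meets a
translate $gU$ has an endpoint in $gU$. Hence a segment meets at most two of the
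balls $gB$, $g\in\Gamma$, each in a subsegment of length at most $1$. It follows
that the $1$-cochain $\varphi(s)=\int_{\str(s)}\alpha$ is bounded by
$2\|\alpha\|_\infty$. Stokes' Theorem gives $\delta\varphi=c_\omega$, so
$\psi(\omega)=0$.
\end{proof}

\section{Boundary values of bounded primitives}\label{sec:boundary}

\subsection{Triangles with vertices at infinity}
Fix $\omega\in Z\Omega^2_b(M)$. For $x_0,x_1,x_2\in\cH$, let $c(x_0,x_1,x_2)$ be
the integral of $\widetilde\omega$ over the oriented geodesic triangle with
these vertices, taken to be zero if the triangle is degenerate. The function $c$
is alternating. As in~\cite[Proposition 4.8]{DFH}, its continuity comes from
dominated convergence.

\begin{lemma}\label{lem:continuity}
The function $c$ is continuous on the set of triples of pairwise distinct points
of $\cH$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ and consider triples with Euclidean distances $|x_i-x_j|>\rho$ for
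$i\neq j$. For $t=(t_0,t_1,t_2)$ in the standard simplex $\Delta^2$, put
$p=\sum t_ix_i$ and $q=t_0t_1+t_1t_2+t_2t_0$. Then
\[
c(x_0,x_1,x_2)=\int_{\Delta^2}\widetilde\omega_p(x_1-x_0,x_2-x_0)\,dt_1\,dt_2
\]
and
\[
1-|p|^2\ \geq\ \sum_i t_i|x_i|^2-|p|^2\ =\ \sum_{i<j}t_it_j|x_i-x_j|^2
\ \geq\ \rho^2q .
\]
In particular, for $t$ in the interior of $\Delta^2$ we have $p\in\Hn$, and the
integrand is continuous in the vertices.

The Klein metric at $p$ multiplies Euclidean lengths by $(1-|p|^2)^{-1}$ in the
radial direction and by $(1-|p|^2)^{-1/2}$ in the orthogonal ones. It therefore
multiplies areas by at most $(1-|p|^2)^{-3/2}$, and the integrand is dominated
by $4\|\omega\|_\infty\rho^{-3}q^{-3/2}$. This function is integrable. Indeed,
where $t_0$ is the largest coordinate we have $q\geq(t_1+t_2)/3$, and
$\int_{\Delta^2}(t_1+t_2)^{-3/2}\,dt_1\,dt_2=2$; the other two regions are
symmetric.
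\end{proof}

Let $\calT\subset(\bH)^3$ be the open set of pairwise distinct triples. For
$(\xi_0,\xi_1,\xi_2)\in\calT$ we have
\begin{equation}\label{eq:cone}
c(\xi_0,\xi_1,\xi_2)=c(o,\xi_0,\xi_1)+c(o,\xi_1,\xi_2)+c(o,\xi_2,\xi_0).
\end{equation}
Indeed, for points of $\Hn$ this is Stokes' Theorem on a straight $3$-simplex,
and Lemma~\ref{lem:continuity} allows us to pass to the limit.

\subsection{The action on pairs of boundary points}
The assumption on the limit set enters only through the following classical
lemma.

\begin{lemma}\label{lem:transitive}
If $M$ is of the first kind, then every non-empty, open, $\Gamma$-invariant set
$W\subseteq\bH\times\bH$ is dense.
\end{lemma}

\begin{proof}
Let $U_1,U_2,V_1,V_2\subseteq\bH$ be non-empty open sets with
$U_1\times U_2\subseteq W$. We show that $W$ meets $V_1\times V_2$. Choose
$g_k\in\Gamma$ with $g_ko\to\eta\in V_2$. After passing to a subsequence,
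$g_k^{-1}o\to\xi\in\bH$. Replacing $g_k$ by $g_kh^{-1}$, with $h\in\Gamma$,
leaves $\eta$ unchanged and turns $\xi$ into $h\xi$. By (L1) we may thus assume
that $\xi\in U_1$.

Pick $\zeta\in U_2\setminus\{\xi\}$ and let $R$ be the ray from $o$ to $\zeta$.
Since $\zeta\neq\xi$, the hyperbolic distance $d(o,g_kR)=d(g_k^{-1}o,R)$ tends
to infinity. So the Euclidean length of $g_kR$ tends to zero. Its ends are
$g_ko$ and $g_k\zeta$, whence $g_k\zeta\to\eta$. In the same way
$g_k^{-1}\zeta'\to\xi$ for any fixed $\zeta'\in V_1\setminus\{\eta\}$. For large
$k$, the pair $(g_k^{-1}\zeta',\zeta)$ lies in $U_1\times U_2\subseteq W$, and
its translate $(\zeta',g_k\zeta)$ lies in $V_1\times V_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
Suppose that $c_\omega=\delta\varphi$ with $\varphi\in C^1_b(M)$. For
$x,y\in\Hn$, let $b(x,y)$ be the value of $\varphi$ on the projection of
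$[x,y]$. The function $b$ is bounded and $\Gamma$-invariant; we need no
regularity of it. Put $u(x)=b(o,x)$. Evaluating $c_\omega=\delta\varphi$ on the
projection of $[o,x,y]$ gives
\begin{equation}\label{eq:b}
b(x,y)=c(o,x,y)+u(y)-u(x).
\end{equation}
For $\xi,\eta\in\bH$ define, with $x$ and $y$ ranging in $\Hn$,
\[
\beta(\xi,\eta)=\limsup_{(x,y)\to(\xi,\eta)}b(x,y),\qquad
u^+(\xi)=\limsup_{x\to\xi}u(x),\qquad u^-(\xi)=\liminf_{x\to\xi}u(x).
\]
These functions are bounded. Being an upper limit, $\beta$ is upper
semicontinuous. It is also $\Gamma$-invariant, because $\Gamma$ acts on $\cH$ by
homeomorphisms.

Let $\xi\neq\eta$. In \eqref{eq:b} the term $c(o,x,y)$ converges by
Lemma~\ref{lem:continuity}, and $x$ and $y$ vary independently. Hence
\[
\beta(\xi,\eta)=c(o,\xi,\eta)+u^+(\eta)-u^-(\xi).
\]
Exchanging $\xi$ with $\eta$ and subtracting, we find, with $w=u^++u^-$,
\[
\beta(\xi,\eta)-\beta(\eta,\xi)=2c(o,\xi,\eta)+w(\eta)-w(\xi).
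\]
Now sum over the three sides of an ideal triangle. The terms in $w$ cancel, and
\eqref{eq:cone} yields
\begin{equation}\label{eq:beta}
2c(\xi_0,\xi_1,\xi_2)=\sum_{i\in\mathbb{Z}/3}
\bigl(\beta(\xi_i,\xi_{i+1})-\beta(\xi_{i+1},\xi_i)\bigr)
\qquad\text{on }\calT .
\end{equation}

Let $m=\inf\beta$ and $\varepsilon>0$. The set $W=\{\beta<m+\varepsilon\}$ is
non-empty, open and invariant, hence dense by Lemma~\ref{lem:transitive}. Each
of the six conditions $(\xi_i,\xi_j)\in W$, $i\neq j$, therefore defines a dense
open subset of $\calT$, and so all six hold on a dense subset of $\calT$. There,
every value of $\beta$ in \eqref{eq:beta} lies in $[m,m+\varepsilon)$, so that
$2|c|\leq3\varepsilon$. By Lemma~\ref{lem:continuity} this inequality holds on
all of $\calT$. Since $\varepsilon$ is arbitrary, $c=0$ on $\calT$. \qed

\section{Gaussian averages of the ideal triangle transform}\label{sec:triangles}

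\subsection{Uniqueness for the Laplace transform}
We recall the only analytic tool that we need.

\begin{lemma}\label{lem:laplace}
Let $h\colon\R\to\R$ be measurable. If $\int_\R h(v)e^{\lambda v}\,dv$ converges
absolutely and vanishes for all $\lambda$ in a non-empty open interval
$I\subseteq\R$, then $h=0$ almost everywhere.
\end{lemma}

\begin{proof}
The integral is holomorphic on the strip $\operatorname{Re}\lambda\in I$, so it
vanishes on that strip. Restricting to a line
$\operatorname{Re}\lambda=\lambda_0\in I$, we see that the integrable function
$h(v)e^{\lambda_0v}$ has zero Fourier transform.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triangles}}
We use the upper half-plane, where $dA=y^{-2}\,dx\,dy$, and choose a bounded
Borel representative of $f$. For $a\in\R$ and $r>0$, the interior of the ideal
triangle with vertices $a-r$, $a+r$, $\infty$ is
\[
T_{a,r}=\Bigl\{(x,y)\ :\ y>0,\quad |x-a|<r<\sqrt{(x-a)^2+y^2}\Bigr\}.
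\]
Consequently, for every $t>0$,
\begin{equation}\label{eq:kernel}
\int_0^\infty 1_{T_{a,r}}(x,y)\;2tr\,e^{-tr^2}\,dr
=e^{-t(x-a)^2}\bigl(1-e^{-ty^2}\bigr).
\end{equation}
Integrate this identity against $f\,dA$. Fubini's Theorem applies, since $f$ is
bounded, each $T_{a,r}$ has area $\pi$, and $2tr\,e^{-tr^2}dr$ is a probability
measure. The left-hand side gives zero by hypothesis. Thus, for all $a\in\R$ and
$t>0$,
\[
\int_\R e^{-t(x-a)^2}F(x,t)\,dx=0,\qquad\text{where}\quad
F(x,t)=\int_0^\infty f(x,y)\,\frac{1-e^{-ty^2}}{y^2}\,dy .
\]
The last fraction lies between $0$ and $\min\{t,y^{-2}\}$, so $F(\cdot,t)$ is
bounded. By dominated convergence, $F(x,\cdot)$ is differentiable on
$(0,\infty)$ for every $x$, with
\begin{equation}\label{eq:derivative}
\frac{\partial F}{\partial t}(x,t)=\int_0^\infty f(x,y)\,e^{-ty^2}\,dy
=\int_0^\infty\frac{f(x,\sqrt v)}{2\sqrt v}\,e^{-tv}\,dv .
\end{equation}

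Fix $t$ and write $e^{-t(x-a)^2}=e^{-ta^2}e^{2tax}e^{-tx^2}$.
Lemma~\ref{lem:laplace}, applied with $h(x)=e^{-tx^2}F(x,t)$ and $\lambda=2ta$,
shows that $F(x,t)=0$ for almost every $x$. Hence, for $x$ outside a single null
set, $F(x,t)$ vanishes for all rational $t>0$, and by continuity for all $t>0$.
For such $x$ the right-hand side of \eqref{eq:derivative} vanishes for all
$t>0$, and Lemma~\ref{lem:laplace} gives $f(x,y)=0$ for almost every $y$. So
$f=0$ almost everywhere. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $M$ is of the second kind, then $\psi$ is not injective by
Proposition~\ref{prop:second}.

Suppose that $M$ is of the first kind and that $\psi(\omega)=0$. Let
$P\subseteq\Hn$ be an oriented totally geodesic plane. The restriction of
$\widetilde\omega$ to $P$ has the form $f\,dA$, with $f$ smooth and bounded. By
Theorem~\ref{thm:vanishing} its integral over each ideal triangle of $P$ is
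zero, so $f\equiv0$ by Theorem~\ref{thm:triangles} and continuity. Any two
tangent vectors at a point of $\Hn$ are tangent to some such plane $P$. Hence
$\widetilde\omega=0$, and $\omega=0$. \qed

\end{document}
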